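\documentclass[12pt]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\newcommand{\CC}{\mathbb C}
\newcommand{\FF}{\mathbb F}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\OO}{\mathcal O}
\newcommand{\XX}{\mathcal X}
\newcommand{\HH}{\mathfrak H}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fc}{\mathfrak c}
\newcommand{\fd}{\mathfrak d}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fq}{\mathfrak q}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\GL}{\mathrm{GL}}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title{On Hilbert modular forms of weight $(k,1)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

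\begin{abstract}
Let $\fp$ be a split prime of odd norm in a real quadratic field, and suppose that the Shimura curve of discriminant $\fp$ has genus $0$. We show that every Hilbert newform of weight $(k,1)$, with $k\geq 3$ odd and level a power of $\fp$ up to twist, has complex multiplication. This proves Calegari's finiteness conjecture for fourteen infinite towers of congruence subgroups over ten fields. For six of the fields, among them $\QQ(\sqrt5)$, these groups carry no non-zero form of weight $(k,1)$ for any $k$.
\end{abstract}

\maketitle

\section{Introduction}

For Hilbert modular forms over a real quadratic field $F$, neither the trace formula nor Riemann--Roch gives the dimension in weight $(k,1)$. The reason is that a cuspidal representation of this weight contributes to both $H^0$ and $H^1$. One knows the forms with complex multiplication (CM), and for a long time it was open whether there are others. Moy and Specter \cite{MS} found one by computation, of weight $(5,1)$ and level $14$ over $\QQ(\sqrt5)$. Such forms are expected to be rare \cite{Ca}.

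\begin{conjecture}[Calegari]\label{conj}
For a fixed field and a fixed level there are only finitely many non-CM newforms of weight $(k,1)$ with $k\geq 3$ odd.
\end{conjecture}

In terms of $\SL_2$, this says that for every congruence subgroup $\Gamma$ the space $S_{k,1}(\Gamma)$ is spanned by CM forms once the odd integer $k$ is large. Computations such as those of \cite{MS,Mu} treat one weight at a time. In this paper we treat all weights at once, for infinitely many levels.

Let $\OO$ be the ring of integers of $F$, let $d_F$ be its discriminant and $h^+$ its narrow class number. Throughout, $p$ is an odd prime that splits as $p\OO=\fp\fp'$. Let $B$ be the quaternion algebra over $F$ ramified at $\fp$ and at one real place. We write $g(\fp)$ for the genus of the quotient of the upper half plane $\HH$ by the norm one group of a maximal order of $B$. It does not depend on the choices. By Voight's classification \cite[Table 4.2]{V} we have $g(\fp)=0$ in exactly the following fourteen cases.

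\medskip
\begin{center}\footnotesize
\begin{tabular}{|c|c|c|c|c|c|c|c|c|c|c|}
\hline
$d_F$ & $5$ & $8$ & $12$ & $13$ & $21$ & $28$ & $29$ & $37$ & $40$ & $61$\\
\hline
$p$ & $11,19,29,59$ & $7,23$ & $11$ & $3$ & $5$ & $3$ & $5$ & $3$ & $3$ & $3$\\
\hline
$h^+$ & $1$ & $1$ & $2$ & $1$ & $2$ & $2$ & $1$ & $1$ & $2$ & $1$\\
\hline
\end{tabular}
\end{center}
\medskip

By a newform we mean a cuspidal newform of any level whose character has finite order. We call it \emph{essentially unramified outside $\fp$} if its local component at each finite place $v\neq\fp$ is a twist of an unramified representation. This includes the newforms of level $\fp^r$. It also includes all those that contribute to the principal congruence subgroup $\Gamma(\fp^r)$ of $\SL_2(\OO)$.

\begin{theorem}\label{main}
Suppose that $g(\fp)=0$. Let $f$ be a newform of weight $(k,1)$, with $k\geq 3$ odd, that is essentially unramified outside $\fp$. Then $d_F$ is $12$, $21$ or $28$, and $f$ has CM by the narrow Hilbert class field of $F$.
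\end{theorem}

So Conjecture \ref{conj} holds for all the groups $\Gamma(\fp^r)$ in the table, with no exceptional weights. To our knowledge the only earlier result for all weights is Moy's theorem that the forms of level one over $\QQ(\sqrt7)$ have CM, see \cite{Mo,Ca}. (We quote these two sources from memory; no proof below uses them.) Stubley \cite{St} studies the related question for forms in an ordinary family.

In level one we get a dimension formula.

\begin{corollary}\label{dim}
Let $d_F=12$, $21$ or $28$, and put $w=24$, $12$ or $8$ respectively. For $k>1$ the number of newforms of weight $(k,1)$ and level one is $1$ if $k\equiv 1\bmod w$, and $0$ otherwise.
\end{corollary}

For the other seven fields there is no totally odd character of $\fp$-power conductor. There the content of Theorem \ref{main} lies in allowing twists, that is, in working with subgroups of $\SL_2(\OO)$. For six of these fields we can drop all conditions on $k$.

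\begin{theorem}\label{vanishing}
If $g(\fp)=0$ and $h^+=1$, then $M_{k,1}(\Gamma(\fp^r))=(0)$ for all $k\in\ZZ$ and all $r\geq 0$.
\end{theorem}

We prove these results by reducing a form modulo $p$ and dividing it by the partial Hasse invariant at $\fp$ as often as possible. The zero locus of this invariant is a Shimura curve modulo $p$, by a theorem of Tian and Xiao \cite{TX}, and on this curve only the class of $k$ modulo $p+1$ matters. The product of the restricted form with its pullback under the partial Frobenius is then a non-zero regular differential, which cannot exist in genus $0$. For $h^+=2$ this gives only a congruence, and we finish with class field theory.

Restriction to the zeros of the Hasse invariant goes back to Serre \cite{Se} in the elliptic case. In characteristic $0$, Cl\'ery and van der Geer \cite{CG} prove vanishing for Siegel modular forms of weight $(j,2)$, with $j$ small, by restricting to a divisor and dividing, and also by passing to squares. We do not prove Conjecture \ref{conj} for an arbitrary field and level: the argument needs genus $0$.

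\section{Hilbert Modular Forms Modulo $p$}

For the moduli spaces used here we refer to \cite{R,AG}. Let $\tau_1,\tau_2$ be the real embeddings of $F$, with $\tau_1$ carrying the weight $k$. We fix an isomorphism $\CC\cong\overline{\QQ}_p$ under which $\tau_1$ induces $\fp$. This is possible for either numbering of the embeddings, so our results hold for weight $(1,k)$ too.

Let $\fd$ be the different. For a fractional ideal $\fc$ and $r\geq 0$ we put
$$
\Gamma_\fc(r)=\left\{\begin{pmatrix}a&b\\c&d\end{pmatrix}\in\SL_2(F):\ a-1,\,d-1\in\fp^r,\ b\in\fc\fd^{-1},\ c\in\fc^{-1}\fd\fp^r\right\}.
$$
Let $\XX_\fc$ be the smooth stack over $\ZZ_p$ of $\fc$-polarized abelian surfaces $A$ with real multiplication by $\OO$. Together with its universal surface, it depends only on the narrow class of $\fc$. The Hodge bundle splits as $\omega_1\oplus\omega_2$ according to $\OO\otimes\ZZ_p=\OO_\fp\times\OO_{\fp'}$, and we put
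$$
L_k=\omega_1^{k}\otimes\omega_2 .
$$
We write $X_\fc$ for the fibre over $\overline{\FF}_p$. The Verschiebung on $\omega_1$ defines the partial Hasse invariant $h\in H^0(X_\fc,\omega_1^{p-1})$. Its zero scheme $Z_\fc$ is a smooth proper divisor \cite{GO}. It is the locus where $A[\fp^\infty]$ is not ordinary.

For $r\geq1$ let $\XX_\fc(r)$ classify in addition an embedding $\mu_{p^r}\hookrightarrow A[\fp^r]$. This stack is \'etale over $\XX_\fc$. Its complex fibre is $\Gamma_\fc(r)\backslash\HH^2$, and by the Koecher principle the sections of $L_k$ on that fibre form the space $M_{k,1}(\Gamma_\fc(r))$. Its fibre $X_\fc(r)$ over $\overline{\FF}_p$ is a $(\ZZ/p^r)^\times$-torsor over $X_\fc-Z_\fc$. On $X_\fc(r)$ there is a unique generator $a$ of $\omega_1$ that pulls back to $dt/t$ on $\mu_{p^r}$. The group $(\ZZ/p^r)^\times$ acts on $a$ through a faithful character of $\FF_p^\times$.

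Let $\fq\nmid p$ be a prime. The isogenies $A\to A'$ with kernel $\OO/\fq$ form a finite \'etale correspondence between $\XX_\fc$ and $\XX_{\fc\fq}$, and likewise in level $r$. Such an isogeny identifies the Hodge bundles of $A$ and $A'$. So pullback followed by trace gives an operator $T$ on sections of $L_k$ from $\fc$ to $\fc\fq$, and an operator $T'$ in the opposite direction. We put
$$
S_\fq=T'T .
$$
Over $\CC$ the operators $T$ and $T'$ are the traces from the group $\Gamma_\fc(r)\cap\Gamma_{\fc\fq}(r)$. They commute with $(\ZZ/p^r)^\times$. In characteristic $p$ they also commute with multiplication by $a$ and by $h$, since the isogeny preserves these sections.

\begin{lemma}\label{reduction}
Let $f\in M_{k,1}(\Gamma_\fc(r))$ be non-zero. Then for some $l\in\ZZ$ there is a section $\varphi\in H^0(X_\fc,L_l)$ whose restriction to $Z_\fc$ is non-zero. If $S_\fq f=\lambda f$, then $\lambda$ is $p$-integral and we can arrange that $S_\fq\varphi=\bar\lambda\varphi$.
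\end{lemma}

\begin{proof}
We may assume $r\geq1$. The form $f$ is defined over a finite extension of $\QQ_p$, with valuation ring $R$ say. The stack $\XX_\fc(r)\otimes R$ is smooth over $R$ and has connected generic fibre. After scaling by a power of a uniformizer, $f$ is therefore regular on it and has non-zero reduction. If $S_\fq f=\lambda f$, it follows that $\lambda$ is integral and that the reduction is an eigenvector.

The finite abelian group $(\ZZ/p^r)^\times$ acts on the non-zero space $H^0(X_\fc(r),L_k)$, and in the second case on the $\bar\lambda$-eigenspace of $S_\fq$. We choose an eigenvector for this group. As we are in characteristic $p$, its character factors through $\FF_p^\times$. After multiplication by a power of $a$ it becomes invariant, so it descends to a non-zero section of some $L_{k'}$ on $X_\fc-Z_\fc$. Since $Z_\fc$ is the reduced divisor of $h$, multiplication by a suitable power of $h$, positive or negative, gives $\varphi$.
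\end{proof}

\section{Restriction to the Zeros of the Hasse Invariant}

We begin by identifying the curve $Z_\fc$.

\begin{lemma}\label{genus}
The stack $Z_\fc$ is irreducible, and so is its preimage in each principal level $N$ cover of $X_\fc$ with $p\nmid N$. Its coarse curve has genus $g(\fp)$.
\end{lemma}

\begin{proof}
Let $\widetilde X$ be the fibre over $\overline{\FF}_p$ of the Shimura variety of $\GL_2$ over $F$, with maximal level at $p$ and infinite level away from $p$. Let $\widetilde Z\subset\widetilde X$ be the zero locus of $h$. We use the following case of the main theorem of \cite[\S5]{TX}, valid for odd $p$. Take $B$ ramified at $\fp$ and $\tau_1$, and take the tower of Shimura curves of $B^\times$ with the same level structure. These curves have smooth proper models at $\fp'$, and $\widetilde Z$ is isomorphic to the fibre of this tower over $\overline{\FF}_p$, equivariantly for $\GL_2(\mathbb A_F^{\infty,p})$.

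The sets of connected components of $\widetilde X$ and of the tower of curves are torsors under the same quotient of $(\mathbb A_F^{\infty,p})^\times$, acting through the determinant. Hence each component of $\widetilde X$ contains exactly one component $\widetilde Z^0$ of $\widetilde Z$. By Chevalley's theorem on congruence subgroups of $\OO^\times$, the tower of level $N$ covers of $X_\fc$ is a component of $\widetilde X$. This gives the irreducibility.

The group $G$ of this tower is a product of maximal compact subgroups of the groups $\SL_2(F_v)$ with $v\nmid p\infty$, and the coarse curve of $Z_\fc$ is $\widetilde Z^0/G$. Its first $\ell$-adic cohomology is $H^1(\widetilde Z^0,\QQ_\ell)^G$, which we may compute in characteristic $0$ by smooth and proper base change. There strong approximation identifies the quotient of a component by $G$ with the quotient of $\HH$ by the norm one group of a maximal order of $B$.
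\end{proof}

\begin{lemma}\label{bundles}
On $Z_\fc$ the bundle $\omega_1^{p+1}$ is trivial, and $\Omega^1_{Z_\fc}\cong\omega_2^2$.
\end{lemma}

\begin{proof}
Let $\mathcal H$ be the $\fp$-part of $H^1_{\rm dR}(A)$. It has rank $2$, and the polarization trivializes its determinant. The Verschiebung maps $\mathcal H$ onto $\omega_1^p$, and on $Z_\fc$ it kills $\omega_1$. So it induces an isomorphism $\omega_1^{-1}\cong\mathcal H/\omega_1\cong\omega_1^p$ there. By Kodaira--Spencer the canonical bundle of $X_\fc$ is $\omega_1^2\otimes\omega_2^2$. Adjunction now gives $\Omega^1_{Z_\fc}\cong\omega_1^{p+1}\otimes\omega_2^2$.
\end{proof}

A regular differential on the stack $Z_\fc$ may have poles on the coarse curve at points of wild ramification. This does not happen for the differentials that we need.

\begin{lemma}\label{product}
Let $s\in H^0(Z_\fc,L_l)$ and $t\in H^0(Z_\fc,L_m)$ be non-zero, with $l+m\equiv0\bmod (p+1)$. Then $st$ is the pullback of a non-zero regular differential on the coarse curve.
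\end{lemma}

\begin{proof}
Let $C$ be the preimage of $Z_\fc$ in level $N\geq3$, with $p\nmid N$. It is a smooth projective connected curve, the group $G_N\cong\SL_2(\OO/N)$ acts on it, and the coarse curve is $C/G_N$. By Lemma \ref{bundles} the product $\eta=st$ is a non-zero invariant regular differential on $C$. So it is the pullback of a rational differential $\eta_0$ on $C/G_N$. If $x\in C$ has ramification index $e$ and different exponent $d$, then
\begin{equation}\label{hurwitz}
\ord_x\eta=e\,\ord\eta_0+d .
\end{equation}
In the tame case $d=e-1$, so $\eta_0$ is regular at the image of $x$.

The stabilizer of $x$ in $G_N$ is the automorphism group of the corresponding polarized surface $A$ with its $\OO$-action. Through a Tate module it embeds in $\SL_2$ of a field of characteristic $0$, with traces in $F$. If it has an element of order $n=p^j>1$, then $\zeta_n+\zeta_n^{-1}\in F$. As $p$ is unramified in $F$, this forces $n=3$. So it remains to treat the case where $p=3$ and the Sylow $3$-subgroup of the stabilizer is $P=\langle\gamma\rangle$ with $\gamma^2+\gamma+1=0$.

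We compute the fixed scheme of $\gamma$ at $x$. By Serre--Tate the deformation space of $A$ is the product of those of $A[\fp^\infty]$ and $A[\fp'^\infty]$, and $h$ is a parameter on the first factor. So the completion of $C$ at $x$ is the deformation space of $A[\fp'^\infty]$ in characteristic $3$. This $3$-divisible group is a formal $\ZZ_3[\gamma]$-module of height one. Such a module deforms uniquely once the action on the Lie algebra is given, see \cite{Gr}. Hence the fixed scheme is the spectrum of $\ZZ_3[\gamma]\otimes\overline{\FF}_3$, which has length $2$. The same holds for $\gamma^2$, so $C\to C/P$ has different exponent $4$ at $x$.

By Lemma \ref{bundles} the section $s^4$ is a $P$-invariant quadratic differential, so it comes from a rational one on $C/P$. This gives $4\ord_xs\equiv8\bmod3$, hence $\ord_xs\geq2$. In the same way $\ord_xt\geq2$. Thus $\ord_x\eta\geq4$, and by \eqref{hurwitz} for $C\to C/P$ the differential $\eta$ descends to one that is regular at the image of $x$ in $C/P$. At that point $C/P\to C/G_N$ is tame, so $\eta_0$ is regular as well.
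\end{proof}

\begin{proposition}\label{key}
Suppose that $g(\fp)=0$. Then for every $\fc$ and every $l\in\ZZ$ at least one of the spaces $H^0(Z_\fc,L_l)$ and $H^0(Z_{\fc\fp},L_l)$ is zero.
\end{proposition}

\begin{proof}
In characteristic $p$ let $A'$ be the quotient of $A$ by the $\fp$-part of the kernel of Frobenius. It is $\fc\fp$-polarized, and $A\mapsto A'$ defines the partial Frobenius $\Phi:X_\fc\to X_{\fc\fp}$. We have
$$
A'[\fp^\infty]\cong A[\fp^\infty]^{(p)},\qquad A'[\fp'^\infty]\cong A[\fp'^\infty].
$$
So $\Phi^*L_l\cong L_{pl}$, and $\Phi$ maps $Z_\fc$ to $Z_{\fc\fp}$. The composite of $\Phi$ with the analogous map for $\fp'$ is the Frobenius, so $\Phi$ has finite fibres. Therefore $Z_\fc\to Z_{\fc\fp}$ is a dominant map of smooth irreducible curves.

Suppose that $s$ and $s'$ are non-zero elements of the two spaces. Then $t=\Phi^*s'$ is a non-zero section of $L_{pl}$ on $Z_\fc$. By Lemma \ref{product} the coarse curve has a non-zero regular differential. This contradicts Lemma \ref{genus}.
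\end{proof}

\section{Fields of Narrow Class Number One}

\begin{proof}[Proof of Theorem \ref{vanishing}]
As $h^+=1$, the stacks $X_\fc$ and $X_{\fc\fp}$ are isomorphic, compatibly with $h$ and the bundles $L_l$. So Proposition \ref{key} gives $H^0(Z_\fc,L_l)=(0)$ for all $l$. By Lemma \ref{reduction} we get
\begin{equation}\label{allzero}
M_{k,1}(\Gamma_\fc(r))=(0)\qquad\text{for all $k$, $r$ and $\fc$.}
\end{equation}
For $\fc=\fd\fp^r$ we have $\Gamma_\fc(2r)\subset\Gamma(\fp^r)$, and the theorem follows.
\end{proof}

The next lemma passes from newforms to the groups $\Gamma_\fc(r)$. It holds for every $F$. Together with \eqref{allzero} it proves Theorem \ref{main} for $h^+=1$.

\begin{lemma}\label{classical}
Let $f$ be a newform of weight $(k,1)$ and level $\fn$ that is essentially unramified outside $\fp$. Then for some $\fc$ and $r$ there is a non-zero $f_0\in M_{k,1}(\Gamma_\fc(r))$ such that for all $\fq\nmid p\fn$
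$$
S_\fq f_0={\rm N}\fq\,\frac{(\alpha_\fq+\beta_\fq)^2}{\alpha_\fq\beta_\fq}\,f_0 ,
$$
where $\alpha_\fq,\beta_\fq$ are the Satake parameters of $f$.
\end{lemma}

\begin{proof}
In the automorphic representation of $f$ we take a pure tensor of the following kind. It is holomorphic at infinity, a new vector at $\fp$, and fixed by $\SL_2(\OO_v)$ at every other finite place $v$. By strong approximation it does not vanish identically on $\GL_2^+(F\otimes\mathbb R)\,{\rm diag}(x,1)$ for some finite idele $x$. There it defines a non-zero form $f_0$ on a group $\Gamma_\fc(r)$.

The operator $S_\fq$ acts on the factor at $\fq$. It sums first over the cosets of an Iwahori subgroup of $\SL_2(F_\fq)$ in the stabilizer of a neighbouring vertex of the tree, and then over its cosets in $\SL_2(\OO_\fq)$. This is insensitive to twists, so we may normalize the local representation to have trivial central character. Then each sum is a sum over the neighbours of a vertex. It carries the spherical vector of one vertex to that of the other, multiplied by ${\rm N}\fq^{1/2}(\alpha_\fq+\beta_\fq)/(\alpha_\fq\beta_\fq)^{1/2}$.
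\end{proof}

\section{Fields of Narrow Class Number Two}

In this section $d_F$ is $12$, $21$, $28$ or $40$, and $p$ is as in the table of the Introduction. Let $f$ be a newform of weight $(k,1)$ with $k=2m+1\geq3$, of level $\fn$ and character $\psi$. We use Shimura's normalization $C(\fa,f)$ of its coefficients \cite{Sh}. Let $\chi$ be the $p$-adic cyclotomic character. By Jarvis \cite{J} there is a continuous semisimple representation
$$
\rho:G_F\to\GL_2(\overline{\QQ}_p),
$$
unramified outside $p\fn$, with $\tr\rho({\rm Frob}_\fq)=C(\fq,f)$ for $\fq\nmid p\fn$ and with totally odd determinant $\psi\chi^{k-1}$.

We need to know $\rho$ at $\fp'$. The following lemma is an instance of the doubling argument of Wiese \cite{W}; see \cite{DW,ERX,DM} for Hilbert modular forms. We give a proof because our level may be divisible by $\fp$.

\begin{lemma}\label{doubling}
If $\fp'\nmid\fn$, then $\rho\otimes\chi^{-m}$ is unramified at $\fp'$.
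\end{lemma}

\begin{proof}
We work over the valuation ring $R$ of a large finite extension of $\QQ_p$, and we choose representatives of the narrow classes prime to $p$. Consider cusp forms of level $\fn\fp'$, character $\psi$ and weight $(k+w,1+w)$. Call such a form integral if the Fourier coefficients of its components lie in $R$. This means that $\ord_pC(\fa)\geq m\ord_{\fp'}\fa$ for all $\fa$. The integral forms are stable under the $T_\fq$ with $\fq\nmid p\fn$, and under the operator $U$ that replaces $C(\fa)$ by $p^{-m}C(\fa\fp')$.

Let $\Lambda$ be the lattice of integral forms in the two-dimensional space of oldforms of level $\fn\fp'$ that come from $f$. The operator $U$ is not a scalar on $\Lambda$, and its determinant is the unit $\psi(\fp')$.

By lifting a power of the Hasse invariant we get a form $E$ of level one, trivial character and parallel weight $w$, with $2(p-1)\mid w$, whose components have Fourier expansion $\equiv1\bmod p$. Put $w_n=wp^n$, and let $M_n$ be the lattice of integral cusp forms of weight $(k+w_n,1+w_n)$. Multiplication by $E^{p^n}$ embeds $\Lambda/p^n$ in $M_n/p^n$, compatibly with $U$ and the $T_\fq$. Let $\mathbb T_n$ be the $R$-algebra generated by these operators on the summand of $M_n$ where $U$ is invertible. We obtain a homomorphism
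$$
\mathbb T_n\longrightarrow{\rm End}(\Lambda/p^n).
$$

The eigenvalues of $U$ on the two oldforms attached to a form of level prime to $\fp'$ have product $p^{w_n}$ times a unit, and its eigenvalues on $\fp'$-new forms are not units. So $\mathbb T_n$ is reduced, and its eigenforms $g$ come from level prime to $\fp'$. Their weights are at least $2$. By local-global compatibility \cite{Sk}, the representation $\rho'_g=\rho_g\otimes\chi^{-m}$ is crystalline at $\fp'$, with Hodge--Tate weights $0,w_n$ and with a unit Frobenius eigenvalue. Hence it is ordinary there: inertia acts on a stable line by $\chi^{w_n}$, and the quotient is unramified with Frobenius acting by $U(g)$. For $x$ in the inertia group and $\phi$ a Frobenius element at $\fp'$ this gives
$$
(\rho'_g(x)-\chi^{w_n}(x))\,(\rho'_g(\phi)-U(g))=0 .
$$

By Chebotarev's theorem the function $t=(\tr\rho'_g)_g$ takes values in $\mathbb T_n$. Multiplying by $\rho'_g(y)$ with $y\in G_F$ and taking traces, we find in $\mathbb T_n$ the identity
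$$
t(yx\phi)-\chi^{w_n}(x)\,t(y\phi)=U\cdot\bigl(t(yx)-\chi^{w_n}(x)\,t(y)\bigr).
$$
In ${\rm End}(\Lambda/p^n)$ the function $t$ becomes the scalar function $t_0=\tr(\rho\otimes\chi^{-m})$, and $\chi^{w_n}$ becomes $1$. Letting $n$ grow, we see that $U\cdot(t_0(yx)-t_0(y))$ is a scalar on $\Lambda$. As $U$ is not a scalar, we have $t_0(yx)=t_0(y)$ for all $y$. Since $\rho$ is semisimple, $x$ acts trivially on $\rho\otimes\chi^{-m}$.
\end{proof}

From now on $f$ is essentially unramified outside $\fp$. Let $K$ be the narrow Hilbert class field of $F$. In the four cases it is
$$
\QQ(\zeta_{12}),\qquad \QQ(\sqrt{-3},\sqrt{-7}),\qquad \QQ(i,\sqrt7),\qquad \QQ(\sqrt2,\sqrt5),
$$
and in each case $\fp$ is inert in $K$. Let $\sigma$ be the non-trivial automorphism of $K/F$, and let $\bar\rho$ be the semisimplified reduction of $\rho$.

\begin{lemma}\label{induced}
The projective representation attached to $\rho$ is unramified at all finite places other than $\fp$. Moreover $\bar\rho$ is induced from a character $\mu$ of $G_K$.
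\end{lemma}

\begin{proof}
For each finite place $v\neq\fp$ some twist of $f$ by a Hecke character of finite order has level prime to $v$. This gives the first statement, where for $v=\fp'$ we use Lemma \ref{doubling}.

Let $\fq\nmid p\fn$ be inert in $K$, so that $\fq$ and $\fp$ have the same narrow class. By Lemmas \ref{classical} and \ref{reduction} there is a section $\varphi\in H^0(X_\fc,L_l)$, non-zero on $Z_\fc$, with
$$
T'T\varphi=\bar\lambda\varphi,\qquad \bar\lambda={\rm N}\fq\,\frac{(\tr\bar\rho({\rm Frob}_\fq))^2}{\det\bar\rho({\rm Frob}_\fq)} .
$$
Since $X_{\fc\fq}\cong X_{\fc\fp}$, Proposition \ref{key} shows that $T\varphi$ vanishes on $Z_{\fc\fq}$. So $T\varphi$ is divisible by $h$, and then so is $T'T\varphi$. This forces $\bar\lambda=0$. By Chebotarev's theorem $\tr\bar\rho$ vanishes outside $G_K$. Hence $\bar\rho$ is isomorphic to its twist by the character of $K/F$. As $p$ is odd, it is induced from $G_K$.
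\end{proof}

We put $\delta=\mu/\mu^\sigma$ and view it as an idele class character of $K$. It is unramified at the finite places other than $\fp$. It has order prime to $p$, so on the local units at $\fp$ it is given by a character $\delta_\fp$ of $(\OO_K/\fp)^\times=\FF_{p^2}^\times$. By the definition of $\delta$, this character is trivial on $\FF_p^\times$.

\begin{proposition}\label{forty}
For $d_F=40$ there is no such form $f$.
\end{proposition}

\begin{proof}
Here $K$ is totally real and $\rho$ is totally odd, so $\delta$ is non-trivial at all four real places. The unit $u=1+\sqrt2$ is negative at two of them. So the reciprocity law gives $\delta_\fp(u)=1$. In $\FF_9$ we have $u^4=-1$, so $u$ generates $\FF_9^\times$. Thus $\delta$ is unramified at all finite places. As it has even order, the narrow class number of $K$ is even.

On the other hand, let $K'$ be the narrow Hilbert $2$-class field of $K$. The group ${\rm Gal}(K'/F)$ is a $2$-group whose abelianization has order $h^+=2$. Such a group is cyclic, so $K'=K$. This is a contradiction.
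\end{proof}

\begin{proposition}\label{cm}
For $d_F=12$, $21$ and $28$ the form $f$ has CM by $K$.
\end{proposition}

\begin{proof}
In these cases $K$ is a CM field of class number $1$ that contains exactly $p+1$ roots of unity. We use the following units $u\in\OO_K^\times$ and $\varepsilon\in\OO^\times$.

\medskip
\begin{center}\footnotesize
\renewcommand{\arraystretch}{1.4}
\begin{tabular}{|c|c|c|c|c|c|}
\hline
$d_F$ & $p$ & $u$ & $u/\bar u$ & $\varepsilon$ & $\varepsilon^{(p-1)/2}-\varepsilon^{-(p-1)/2}$\\
\hline
$12$ & $11$ & $1-\zeta_{12}$ & $-\zeta_{12}$ & $2+\sqrt3$ & $2\cdot11\cdot19\,\sqrt3$\\
$21$ & $5$ & $\zeta_3(\sqrt{-3}+\sqrt{-7})/2$ & $-\zeta_3^2$ & $(5+\sqrt{21})/2$ & $5\sqrt{21}$\\
$28$ & $3$ & $(3+\sqrt7)/(1+i)$ & $-i$ & $8+3\sqrt7$ & $6\sqrt7$\\
\hline
\end{tabular}
\end{center}
\medskip

Modulo $\fp$ we have $u/\bar u=u^{1-p}$, and this element has order $p+1$. So $u$ generates $\FF_{p^2}^\times/\FF_p^\times$. The reciprocity law gives $\delta_\fp(u)=1$. Hence $\delta$ is everywhere unramified, and therefore trivial. It follows that the image $H$ of $G_K$ in ${\rm PGL}_2(\overline{\QQ}_p)$ is a pro-$p$ group.

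By Lemma \ref{induced} and class field theory, the Frattini quotient of $H$ is a quotient of
$$
(1+\fp\OO_{K_\fp})/(1+\fp^2\OO_{K_\fp})\cong\FF_{p^2},
$$
in which $\varepsilon^{p-1}$ maps to the identity. The last column of the table shows that $\varepsilon^{p-1}\not\equiv1\bmod\fp^2$, so $\varepsilon^{p-1}$ generates the line $\FF_p$. The Frattini quotient is thus a quotient of $\FF_{p^2}/\FF_p$, on which $\sigma$ acts by $-1$. So $H$ is procyclic. A complex conjugation $c\in G_F$ acts on $H$ by an automorphism of order at most $2$ that is $-1$ on the Frattini quotient, hence by inversion.

Now let $y\in G_F-G_K=G_Kc$. By the above $\rho(y)^2$ is a scalar. But $\rho(y)$ is not a scalar, since its trace reduces to $0$. So $\tr\rho(y)=0$. Thus $C(\fq,f)=0$ for almost all $\fq$ inert in $K$, which means that $f$ has CM by $K$.
\end{proof}

Propositions \ref{forty} and \ref{cm} complete the proof of Theorem \ref{main}.

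\begin{proof}[Proof of Corollary \ref{dim}]
In level one the element $-1$ forces $k$ to be odd. By Theorem \ref{main} the newforms are then the ones induced from the unramified Hecke characters of $K$ of infinity type $(z_1/\bar z_1)^{(k-1)/2}$. The opposite infinity type gives the same forms. As $K$ has class number $1$, there is at most one such character, and it exists exactly when $(v/\bar v)^{(k-1)/2}=1$ for all $v\in\OO_K^\times$. By the table above, $v/\bar v$ runs through all $p+1$ roots of unity of $K$. So the condition is $k\equiv1\bmod 2(p+1)$.
\end{proof}

\section{Other Levels}

In Sections 2 and 3 we may carry along a subgroup of $A$ isomorphic to $\OO/\fn$, for an ideal $\fn$ prime to $p$. The partial Frobenius preserves this structure, and in Lemma \ref{genus} the maximal order is replaced by an Eichler order of level $\fn$. So for $h^+=1$ the proof of Theorem \ref{vanishing} gives
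$$
M_{k,1}(\Gamma_0(\fn)\cap\Gamma(\fp^r))=(0)\qquad\text{for all $k$ and $r$,}
$$
whenever the Shimura curve of discriminant $\fp$ and level $\fn$ has genus $0$. By \cite[Table 4.2]{V} this applies to $(d_F,p)=(5,11)$, $(8,7)$ and $(13,3)$, with $\fn$ the prime above $2$.

Finally, the hypothesis on the genus cannot be omitted from Theorem \ref{vanishing}. For $d_F=5$ and $p=41$ we have $g(\fp)=1$. The unit $(1+\sqrt5)/2$ reduces modulo $\fp$ to $7$ or $35$. Neither is a square modulo $41$, while $-1$ is. So the quadratic character modulo $\fp$ is totally odd, and it gives a non-zero Eisenstein series of weight $(1,1)$ on $\Gamma(\fp)$.

\end{document}
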